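\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Theorem \ref{strict}}
\newtheorem*{introC}{Proposition \ref{moore}}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Barc}{Bar}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\ev}{ev}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
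\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\ito}{\rightsquigarrow}

\title{Framed $E_2$-algebra structure on the double cobar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be any $2$-reduced simplicial set and $R$ any commutative ring. We prove that the
homotopy G-algebra structure of the double cobar construction $\Omega^2C_*(X;R)$ extends
naturally to an action of a resolution of the framed little discs operad, and that the
resulting algebra is a model for the chains of $\Omega^2|X|$. Baues' coproduct is left
undeformed and nothing is assumed about the antipode. The BV-operator can be taken of
square zero when $R$ contains a field, and over every $R$ when $X$ is the singular complex
of a $2$-connected space. A Moore space shows that over $\Z$ this last step fails for
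some $X$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $X$ be a $2$-reduced simplicial set. Baues \cite{Baues81,Baues98} put a coproduct
$\nabla_0$ on the cobar construction $\Omega C_*(X)$ of Adams \cite{Adams}, and showed that
a second cobar construction computes the homology of $\Omega^2|X|$. Being the cobar
construction of a bialgebra, $\Omega^2C_*(X)$ is a homotopy G-algebra: it has a product and
explicit brace operations \cite{GS,GV,Kad}. The space $\Omega^2|X|$ carries more structure.
The framed little discs act on it, and its homology is a BV-algebra \cite{Getzler}. We show
that the double cobar construction carries all of this structure, compatibly with its
braces.

The closest earlier result is due to Quesney \cite{Q1}. Building on Menichi \cite{Men04},
he equips $\Omega^2C_*(X;R)$ with a square-zero operator satisfying the BV relation up to
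one homotopy, and calls this a \emph{homotopy BV-algebra}. His operator is that of Connes
and Moscovici, which needs an involutive antipode. He obtains it in two cases: when $X$ is a
double suspension, and when $\mathbb{Q}\subset R$, after a deformation of $\nabla_0$. In
\cite{Q2} he computes the homology for double suspensions over $\mathbb{Q}$ and $\Ft$, and
describes his structure as a first step towards a strong homotopy BV-algebra structure.

Our main theorem provides the strong structure, without either hypothesis, and identifies
it with the topological one. Let $\cG$ be the operad of homotopy G-algebras and $\cG_\infty$
its cobar-bar resolution. Let $\cM\subset\cM^f$ be the cacti operads modelling the little
discs and the framed little discs, $GX$ the Kan loop group, and $S_*$ the singular chains.

\begin{introA}
There are an inclusion of DG-operads $\cG_\infty\subset\cG^f_\infty$ over $\Z$ and a
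quasi-isomorphism $\cG^f_\infty\to S_*\cM^f$, restricting to a quasi-isomorphism
$\cG_\infty\to S_*\cM$, such that for every commutative ring $R$ and every $2$-reduced
simplicial set $X$:
\begin{enumerate}
\item the homotopy G-algebra structure of $\Omega^2C_*(X;R)$ extends to a
$\cG^f_\infty$-algebra structure, natural in $X$;
\item there is a natural $\infty$-quasi-isomorphism of $\cG^f_\infty$-algebras
$\Omega^2C_*(X;R)\ito S_*(\Omega|GX|;R)$.
\end{enumerate}
\end{introA}

By a theorem of Hepworth \cite{Hep}, the $\cM^f$-space $\Omega|GX|$ is equivalent to
$\Omega^2|X|$ with its framed little discs action. Hence $\Omega^2C_*(X;R)$ has a natural
BV-operator $\Delta$, whose square vanishes up to coherent homotopies, and its homology is
Getzler's BV-algebra (Corollary \ref{operator}). The definition in \cite{Q1} asks for
$\Delta^2=0$ exactly. We reach this in the following cases.

\begin{introB}
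Let $X$ be a $2$-reduced simplicial set and $R$ a commutative ring. Assume that
\begin{enumerate}
\item $H_*(\Omega^2|X|;R)$ is projective over $R$, which holds whenever $R$ contains a
field; or that
\item $X$ is the $2$-reduced singular complex of a $2$-connected pointed space.
\end{enumerate}
Then $\Omega^2C_*(X;R)$, formed with Baues' coproduct, is a homotopy BV-algebra whose
operator is chain homotopic to $\Delta$.
\end{introB}

The first case replaces $\mathbb{Q}$ by an arbitrary field and needs no deformation. The
second covers all $2$-connected homotopy types and all rings. Some hypothesis is necessary.

\begin{introC}
There is a finite $3$-reduced simplicial set $X$ for which no homotopy BV-algebra structure
on the homotopy G-algebra $\Omega^2C_*(X;\Z)$ induces Getzler's operator on homology
modulo $2$.
\end{introC}

Our operators come from an induction and not from closed formulas, and the square-zero
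operator of Theorem \ref{strict} depends on choices made for each $X$. We do not decide
whether every $\Omega^2C_*(X;\Z)$ admits some square-zero BV-operator unrelated to
Getzler's.

A framed $E_2$-structure on the bare complex $\Omega^2C_*(X)$ can be had by transfer from
$S_*(\Omega^2|X|)$; see \cite{GTV} for homotopy BV-structures on the latter. There is also
an abstract iterated cobar construction \cite[\S5.2]{Lurie}. The point of Theorem
\ref{main} is that the explicit product and braces are retained. The proof starts from
Franz' comparison of the bialgebras $\Omega C_*(X)$ and $C_*(GX)$ \cite{Franz} (see also
\cite{MMR}), and ends with the cacti action of Salvatore \cite{Sal09}. To connect them we
use cacti with marked points, a geometric form of a construction of McClure and Smith
\cite{MS04}, as a bimodule between the braces and the chains on cacti. Comparing operads
through a bimodule is the method of Campos and Willwacher \cite{CW}. On homology, the
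brackets of a totalization and of a Hochschild complex were compared in \cite{Sal06,Sakai},
and the Gerstenhaber algebras $\mathrm{Cotor}$ and $H_*(\Omega^2X)$ are discussed in
\cite{Men11}.

Section 1 collects the operadic and topological background. In Section 2 we relate the
double cobar construction to the chains on the powers of the loop group. Section 3 proves
the main theorem. Section 4 treats the BV-operator, its strictification and the
counterexample. Two obstruction lemmas are proved in the Appendix.

\section{Notations and preliminaries}

\subsection{Conventions and notations}

Complexes are $\Z$-graded with differential of degree $-1$, and signs follow the Koszul
rule. We write $\partial$ for the differential of a $\Hom$-complex and $\simeq$ for chain
homotopy. Coefficients are in $\Z$ unless a ring is displayed. Spaces are compactly
generated and weak Hausdorff. The normalized simplicial chains $C_*$ and the normalized
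singular chains $S_*$ are lax symmetric monoidal for the shuffle map, which is a morphism of
coalgebras for the Alexander--Whitney coproduct \cite{EM}.

A simplicial set is $n$-reduced if it has a single simplex in each dimension $\le n$. For
$X$ $2$-reduced we put
\[
A(X)=\Omega^2C_*(X)=\Omega(\Omega C_*(X),\nabla_0),
\]
so that $\Omega^2C_*(X;R)=A(X)\ot R$. Let $\Fun$ be the category of functors from (a
skeleton of) the finite $2$-reduced simplicial sets to complexes. Its tensor product is
objectwise, and its $\Hom$-complexes consist of natural transformations.

\begin{lem}\label{proj}
For $k\ge1$, the functor $\Hom(A^{\ot k},-)$ on $\Fun$ preserves objectwise surjections and
objectwise quasi-isomorphisms.
\end{lem}
\begin{proof}
The group $C_n(X)$ is a natural summand of $\Z[X_n]$, and $X\mapsto X_n$ is represented by
$\Delta^n/\mathrm{sk}_2\Delta^n$. A finite product of representable functors is represented
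by a wedge. So tensor products of the functors $C_n$ are projective. In each degree
$A^{\ot k}$ is a finite sum of these, hence $A^{\ot k}$ is a bounded below complex of
projectives.
\end{proof}

\subsection{The operadic bar and cobar constructions}

Our reference is \cite[Chapters 6 and 10]{LV}. Symmetric operads have no operation of arity
$0$. Call an augmented DG-operad $\cP$ \emph{admissible} if each $\ov\cP(k)$ is a
non-negatively graded complex of free $\Z[\Sy_k]$-modules. All our cooperads are bar
constructions $\cC=\Barc\cP$ of admissible operads. Thus $\ov\cC(k)$ is a complex of free
$\Z[\Sy_k]$-modules in degrees $\geq1$.

The counit $\Cob\Barc\cP\to\cP$ is a quasi-isomorphism, also over $\Z$. Indeed, its source
is spanned by trees with vertices labelled by $\ov\cP$, which we filter by the number of
vertices. These trees have no automorphisms. In the associated graded complex each inner
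edge contributes a contractible tensor factor, so only the trees without inner edges
contribute to homology.

We consider algebras in complexes, in $\Fun$, and in right modules over a DG-operad. For an
object $V$ put $\cC(V)=\bigoplus_k\cC(k)\ot_{\Sy_k}V^{\ot k}$. Equivariant maps
\[
\alpha:\ov\cC(k)\to\Hom(V^{\ot k},V),\qquad F:\cC(k)\to\Hom(V^{\ot k},W)\qquad(k\ge1)
\]
of degrees $-1$ and $0$ determine a coderivation $D_\alpha$ of $\cC(V)$, which includes the
internal differentials, and a coalgebra morphism $\hat F:\cC(V)\to\cC(W)$. A
$\Cob\cC$-algebra structure on $V$ is a family $\alpha$ with $D_\alpha^2=0$. An
\emph{$\infty$-morphism} $(V,\alpha)\ito(W,\beta)$ is a family $F$ with
$D_\beta\hat F=\hat FD_\alpha$. It is an \emph{$\infty$-quasi-isomorphism} if its linear
part $f=F(1)$ is a quasi-isomorphism.

Write $r_\alpha$ and $r_F$ for the projections of $D_\alpha^2$ and
$D_\beta\hat F-\hat FD_\alpha$ to the cogenerators. For $c\in\ov\cC(k)$,
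\begin{equation}\label{errors}
\begin{split}
r_\alpha(c)&=\partial(\alpha(c))+\alpha(dc)+\cdots,\\
r_F(c)&=\partial(F(c))-F(dc)-f\alpha(c)+\beta(c)f^{\ot k}+\cdots.
\end{split}
\end{equation}
The omitted terms come from the proper decompositions of $c$. They involve only elements of
degree $<|c|$, and are absent if $c$ is a tree with one vertex.

The next two lemmas are forms of the usual transfer argument. We prove them in the
Appendix because we need them over $\Z$ and in these categories.

\begin{lem}\label{extend}
Let $\cC\subset\cC'$ be an inclusion of cooperads which splits as a map of graded
$\Sy$-modules. Let $V$ be a $\Cob\cC$-algebra, $W$ a $\Cob\cC'$-algebra, and $F:V\ito W$ an
$\infty$-morphism of $\Cob\cC$-algebras. Assume that
$f_*:\Hom(V^{\ot k},V)\to\Hom(V^{\ot k},W)$ is a quasi-isomorphism for all $k\ge1$. Then the
structure of $V$ and the $\infty$-morphism $F$ both extend to $\cC'$.
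\end{lem}

\begin{lem}\label{lift}
Let $J:V\ito Z$ and $K:Y\ito Z$ be $\infty$-quasi-isomorphisms of $\Cob\cC$-algebras in
$\Fun$. Assume that each $\Hom(V^{\ot k},-)$ preserves objectwise surjections and
quasi-isomorphisms. Then there is an $\infty$-quasi-isomorphism $V\ito Y$ in $\Fun$.
\end{lem}

\subsection{Cacti}

We follow \cite[\S4]{Sal09}. Let $S^1=\mathbb{R}/\Z$. A \emph{cactus with $k$ lobes} is a
path $c=(c_1,\dots,c_k):[0,k]\to(S^1)^k$ starting at $0$ such that:
\begin{itemize}
\item $[0,k]$ is cut into finitely many intervals, on each of which one coordinate, the
\emph{label} of the interval, increases with unit speed while the others are constant;
\item each coordinate makes exactly one turn;
\item the sequence of labels has no subsequence $i,j,i,j$ with $i\ne j$.
\end{itemize}
Cacti with $k$ lobes form a space $\cF(k)$. The spaces $\cF(0)$ and $\cF(1)$ are points.
The space $\cF(2)$ is a circle, with vertices $12$, $21$ and edges $121$, $212$.

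For $k\ge1$ let $\cM(k)$ be the space of maps $c\circ\ell:S^1\to(S^1)^k$, where
$c\in\cF(k)$ and $\ell:[0,1]\to[0,k]$ is a non-decreasing surjection. Such a map determines
its arc length $\ell$ and the cactus $c$, so $\cM(k)$ is the product of $\cF(k)$ with a
convex set. Rotating the coordinates gives a larger space
$\cM^f(k)=\cM(k)\times(S^1)^k$. Under composition of maps, $\cM\subset\cM^f$ are operads
with free symmetric group actions. They are called $MS$ and $fMS$ in \cite{Sal09}, and are
equivalent to the little discs operad $\cD$ and the framed little discs operad $\cD^f$.

Let $\Gamma$ be a topological group, $c\in\cF(k)$ and
$\gamma=(\gamma_1,\dots,\gamma_k)\in(\Omega\Gamma)^k$. Let $\gamma_c:[0,k]\to\Gamma$ be the
path starting at $1$ which is a left translate of $\gamma_j\circ c_j$ on each interval with
label $j$. It ends at $1$, as one sees by removing one at a time the labels occurring only
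once. Salvatore's action of $\cM^f$ on $\Omega\Gamma$ is given by
\[
(c\circ\ell)(\gamma)=\gamma_c\circ\ell,\qquad
(z\cdot\gamma_1)(t)=\gamma_1(z)^{-1}\gamma_1(z+t)\quad(z\in S^1).
\]

\begin{theo}[Hepworth \cite{Hep}]\label{hep}
There are weak equivalences of operads $\cD^f\leftarrow\mathcal{E}\to\cM^f$ and, for every
well-pointed topological group $\Gamma$, natural weak equivalences of $\mathcal{E}$-algebras
$\Omega^2B\Gamma\leftarrow\varepsilon\Gamma\to\Omega\Gamma$.
\end{theo}

Here and below the circle acts on a double loop space by rotating the source only. For
$\Gamma=|GX|$ there is a natural chain of weak equivalences between $B\Gamma$ and $|X|$.

\section{Homotopy structures on the cobar construction}

\subsection{Homotopy G-algebras and homotopy BV-algebras}

Let $\cG$ be the operad generated by the product and the braces of a homotopy G-algebra.
It is the second stage of the surjection operad. It is admissible, $\cG(1)=\Z$, and
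$H_*\cG\cong H_*\cD$ \cite{MS02,MS03,BF}. The complex $\cG(2)$ has basis
$\mu,\mu\tau,E,E\tau$, where $\mu$ is the product, $E$ the first brace, $\tau$ the
transposition, and $\partial E=\mu-\mu\tau$. The cycle $\lambda=E+E\tau$ gives the bracket
by $\lambda(a,b)=(-1)^{|a|}\{a;b\}$. We put $\cG_\infty=\Cob\Barc\cG$, and regard
$\cG$-algebras as $\cG_\infty$-algebras through the counit.

The following is the definition of \cite{Q1}, written with Koszul signs.

\begin{de}
A \textbf{homotopy BV-algebra} is a homotopy G-algebra with a chain map $\Delta$ of degree
$1$ such that $\Delta^2=0$ and, for some binary operation $H$ of degree $2$,
\begin{equation}\label{BV}
\lambda=\Delta\mu-\mu(\Delta\ot1)-\mu(1\ot\Delta)+\partial H .
\end{equation}
\end{de}

An \emph{operad with multiplication} is a non-symmetric operad $O^\bullet=\{O^n\}_{n\ge0}$
together with a morphism from the unital associative operad. It is a cosimplicial object.
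For a cosimplicial complex $O^\bullet$, let $N^nO\subset O^n$ be the intersection of the
kernels of the codegeneracies, and let
\[
T(O^\bullet)=\prod_{n\ge0}s^{-n}N^nO
\]
be the total complex. The functor $T$ sends a constant object to its value. It also
preserves levelwise quasi-isomorphisms, because $N^nO$ is a natural summand of $O^n$ and
$T(O^\bullet)$ is the limit of a tower of surjections between finite products.

If $O^\bullet$ is a DG-operad with multiplication $m\in O^2$, then $T(O^\bullet)$ is
naturally a $\cG$-algebra \cite{GV,MS02,BB}, with
\begin{equation}\label{braces}
x\cdot y=\pm m(x,y),\qquad
x\{y_1,\dots,y_r\}=\sum\pm x(1,\dots,y_1,\dots,y_r,\dots,1).
\end{equation}
In each arity $n$ these sums are finite. They only use the compositions of $O^\bullet$ and
the symmetry of the tensor product, so they apply equally to an operad with multiplication
in right modules over a DG-operad.

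A DG-bialgebra $\cH$ defines an operad with multiplication $\cH^{\ot\bullet}$, in which
$m=1\ot1$ and, in Sweedler's notation,
\begin{multline}\label{opH}
(a_1\ot\dots\ot a_p)\circ_i(b_1\ot\dots\ot b_q)\\
=\pm\, a_1\ot\dots\ot a_{i-1}\ot a_i^1b_1\ot\dots\ot a_i^qb_q\ot a_{i+1}\ot\dots\ot a_p .
\end{multline}
If $\ov\cH$ lies in degrees $\ge2$, then $T(\cH^{\ot\bullet})=\Omega\cH$, and
\eqref{braces} is Kadeishvili's homotopy G-algebra structure \cite{GS,Kad}. This applies to
$\cH=\Omega C_*(X)$ and is the structure on $A(X)$ used in \cite{Q1}.

\subsection{The cobar construction of the chains on a group}

A topological group $\Gamma$ defines an operad with multiplication $\Gamma^\bullet$, in
which $m=(1,1)$ and
\[
(x_1,\dots,x_p)\circ_i(y_1,\dots,y_q)
=(x_1,\dots,x_{i-1},x_iy_1,\dots,x_iy_q,x_{i+1},\dots,x_p).
\]
So we have two DG-operads with multiplication, $S_*(\Gamma^\bullet)$ and
$(S_*\Gamma)^{\ot\bullet}$.

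\begin{lem}\label{AW}
The Alexander--Whitney maps $AW:S_*(\Gamma^n)\to(S_*\Gamma)^{\ot n}$ form a
quasi-isomorphism of operads with multiplication.
\end{lem}
\begin{proof}
They are quasi-isomorphisms by the Eilenberg--Zilber theorem, and they preserve the identity
and the multiplication. Write $\pi_j$ for the maps induced by the projections, so that
$AW(x)=\pi_1x^1\ot\dots\ot\pi_nx^n$. Let $x\in S_*(\Gamma^p)$ and $y\in S_*(\Gamma^q)$. The
composition $\circ_i$ is a morphism of coalgebras, since the shuffle map is one. Its
composite with $\pi_j$ sends $x\ot y$ to $\epsilon(y)\pi_jx$ if $j<i$, to
$\pi_ix\cdot\pi_{j-i+1}y$ if $i\le j<i+q$, and to $\epsilon(y)\pi_{j-q+1}x$ if $j\ge i+q$.
Therefore
\[
AW(x\circ_iy)=\pm\,\pi_1x^1\ot\dots\ot(\pi_ix^i\cdot\pi_1y^1)\ot\dots\ot
(\pi_ix^{i+q-1}\cdot\pi_qy^q)\ot\dots\ot\pi_px^{p+q-1}.
\]
As $\pi_i$ is a morphism of coalgebras, this equals $AW(x)\circ_iAW(y)$ by \eqref{opH}.
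\end{proof}

\begin{prop}\label{zigzag}
Let $X$ be $2$-reduced and $\Gamma=|GX|$. There are natural quasi-isomorphisms of
$\cG$-algebras
\[
A(X)\longrightarrow T\big((S_*\Gamma)^{\ot\bullet}\big)\longleftarrow
T\big(S_*(\Gamma^\bullet)\big).
\]
\end{prop}
\begin{proof}
Franz proved that, for $1$-reduced $X$, Szczarba's natural map $\Omega C_*(X)\to C_*(GX)$ is
a quasi-isomorphism of DG-bialgebras when the source has Baues' coproduct
\cite[Corollary 1.2 and the first appendix]{Franz}. Compose it with the quasi-isomorphism of
bialgebras $C_*(GX)\to S_*\Gamma$. These complexes are bounded below and free, so the tensor
powers of the composite are quasi-isomorphisms. Applying $T$ gives the first map. The second
is $T(AW)$.
\end{proof}

\section{The framed structure on $\Omega^2C_*(X)$ in terms of cacti}

Put $\cQ=S_*\cM$ and $\cQ^f=S_*\cM^f$. We use the following facts on right $\cQ$-modules
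\cite[Part II]{Fresse}. They form a symmetric monoidal category, in which $(M\ot N)(r)$ is
the sum over $k+l=r$ of the modules induced from $M(k)\ot N(l)$. One has
$\Hom_\cQ(\cQ^{\ot k},M)=M(k)$, and the endomorphism operad of the right module $\cQ$ is
$\cQ$. For a $\cQ$-algebra $Y$, the functor $-\circ_\cQ Y$ to complexes is a symmetric
monoidal DG-functor and sends $\cQ$ to $Y$.

\subsection{Cacti with marked points}

For $k,n\ge0$ let
\[
\Xi^n(k)=\{(c;t_1,\dots,t_n)\mid c\in\cF(k),\ 0\le t_1\le\dots\le t_n\le k\}.
\]
We define \emph{grafting} maps
$\circ_i:\Xi^p(k)\times\Xi^q(l)\to\Xi^{p+q-1}(k+l)$ by $(c;t)\circ_i(c';t')=(c'';t'')$,
where
\[
c''(u)=\begin{cases}(c(u),0)&u\le t_i,\\ (c(t_i),c'(u-t_i))&t_i\le u\le t_i+l,\\
(c(u-l),0)&t_i+l\le u,\end{cases}
\]
\[
t''=(t_1,\dots,t_{i-1},\,t_i+t'_1,\dots,t_i+t'_q,\,t_{i+1}+l,\dots,t_p+l).
\]
The labels of $c'$ form one block in the sequence of $c''$, so $c''$ is a cactus.

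The operad $\cM$ acts on the right. Given $(c;t)\in\Xi^n(k)$ and $g_j\in\cM(r_j)$, the path
$(g_1c_1,\dots,g_kc_k)$ is uniquely of the form $\tilde c\circ\ell$, with $\tilde c$ a cactus
and $\ell:[0,k]\to[0,\sum r_j]$ its arc length. We set
\[
(c;t)\cdot(g_1,\dots,g_k)=(\tilde c;\ell(t_1),\dots,\ell(t_n)).
\]

\begin{lem}\label{Xi}
The sequence $\Xi^\bullet$ is an operad with multiplication in right $\cM$-modules. As a
cosimplicial space, $\Xi^\bullet(0)$ is a point and $\Xi^\bullet(k)=\cF(k)\times\Delta^\bullet$
for $k\ge1$.
\end{lem}
\begin{proof}
Grafting inserts one loop into another at a marked time. Two nested insertions are
associative. Insertions at the marked points $i<j$ commute up to the exchange of the two new
blocks of lobes, which is the symmetry of the tensor product. This holds also when
$t_i=t_j$, since in either order the loop attached to $i$ is traversed first. The points
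$\Xi^n(0)$ give the identity and the multiplication.

Composition of maps of circles is associative, and passing to arc length does not depend on
the parametrization. So we have a right action. It commutes with grafting, because an
insertion at time $t_i$ becomes an insertion at time $\ell(t_i)$.

Finally, the inner cofaces repeat a marked point, the two outer ones add a marked point at
$0$ or at $k$, and the codegeneracies forget a marked point.
\end{proof}

It follows that $M(k)=T(S_*\Xi^\bullet(k))$ defines a $\cG$-algebra $M$ in right
$\cQ$-modules. Let $e\in M(1)=T(S_*\Delta^\bullet)$ be the $0$-cycle whose $n$-th component
$e_n$ is, up to sign, the identity simplex of $\Delta^n$. Let $\omega:\cQ\to M$ be the
morphism of right modules $x\mapsto e\cdot x$.

\begin{prop}\label{rho}
There are a quasi-isomorphism of operads $\rho:\cG_\infty\to\cQ$ and an $\infty$-morphism
$\cQ\ito M$ of $\cG_\infty$-algebras in right $\cQ$-modules with linear part $\omega$.
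\end{prop}
\begin{proof}
Let $k\ge1$. The projection $\cF(k)\times\Delta^\bullet\to\cF(k)$ is a levelwise equivalence
to a constant object. Hence the projection $M(k)\to S_*\cF(k)$ to the component $n=0$ is a
quasi-isomorphism. Its composite with $\omega$ is induced by the equivalence
$\cM(k)\to\cF(k)$. So $\omega:\cQ(k)\to M(k)$ is a quasi-isomorphism. This is the hypothesis
of Lemma \ref{extend} for $V=\cQ$, $W=M$, with $\cC$ the trivial cooperad and
$\cC'=\Barc\cG$. The lemma gives a $\cG_\infty$-structure on the right module $\cQ$, that is,
a morphism $\rho:\cG_\infty\to\cQ$, together with the $\infty$-morphism.

We have $\cG_\infty(2)=\cG(2)$. By \eqref{errors}, the map $\omega\rho$ is chain homotopic
on $\cG(2)$ to $\theta\mapsto\theta(e,e)$. By \eqref{braces}, the component $n=0$ of
$\mu(e,e)$ is $m(e_0,e_0)$, the vertex $12$. That of $E(e,e)$ is $\pm e_1\circ_1e_0$, the
edge $121$. Thus $\cG(2)$ is mapped isomorphically to the cellular chains of the circle
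$\cF(2)$, and $\rho$ is a quasi-isomorphism in arity $2$.

The operad $H_*\cD$ is generated in arity $2$, and $H_*\cD(k)$ is free abelian of rank $k!$
\cite{Cohen}. Both $H_*\cG_\infty$ and $H_*\cQ$ are isomorphic to $H_*\cD$. So $H_*\rho$ is
surjective, and then bijective.
\end{proof}

\subsection{Evaluation on loops}

We regard $S_*(\Omega\Gamma)$ as a $\cG_\infty$-algebra through $\rho$.

\begin{prop}\label{eval}
There is an $\infty$-morphism of $\cG_\infty$-algebras
$S_*(\Omega\Gamma)\ito T(S_*(\Gamma^\bullet))$, natural in the topological group $\Gamma$.
It is an $\infty$-quasi-isomorphism if $\Gamma$ is simply connected.
\end{prop}
\begin{proof}
Define $\ev:\Xi^n(k)\times(\Omega\Gamma)^k\to\Gamma^n$ by
$\ev((c;t),\gamma)=(\gamma_c(t_1),\dots,\gamma_c(t_n))$. It is $\Sy_k$-invariant. It
identifies the action of $\cM$ on $\Xi^n$ with its action on $\Omega\Gamma$, by
associativity of the latter. If $c''$ is obtained by grafting $c'$ on $c$ at $t_i$, then
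$(\gamma,\gamma')_{c''}(u)$ equals
\[
\gamma_c(u),\qquad\gamma_c(t_i)\,\gamma'_{c'}(u-t_i),\qquad\gamma_c(u-l)
\]
on the three intervals in the definition of $c''$. So $\ev$ takes grafting to the
composition of $\Gamma^\bullet$. It also preserves the multiplication.

Put $Y=S_*(\Omega\Gamma)$. By the above, $\ev$ induces a morphism of $\cG$-algebras
$M\circ_\cQ Y\to T(S_*(\Gamma^\bullet))$. Applying $-\circ_\cQ Y$ to the $\infty$-morphism of
Proposition \ref{rho} gives $Y\ito M\circ_\cQ Y$. The composite is the required
$\infty$-morphism. Its linear part $\phi$ sends $y$ to the image of $e\ot y$ under
\[
\Delta^\bullet\times\Omega\Gamma\to\Gamma^\bullet,\qquad
(t,\gamma)\mapsto(\gamma(t_1),\dots,\gamma(t_n)).
\]

Now let $\Gamma$ be simply connected and let $P\Gamma$ be its space of based paths. Consider
the cosimplicial space $P\Gamma\times\Gamma^\bullet$, whose first coface inserts the end
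point of the path. The Eilenberg--Moore theorem \cite{EM} for the path fibration says that
the coaugmentation $\Omega\Gamma\to P\Gamma$ induces a quasi-isomorphism
$S_*(\Omega\Gamma)\to T(S_*(P\Gamma\times\Gamma^\bullet))$. The inclusion
$\Gamma^\bullet\to P\Gamma\times\Gamma^\bullet$ at the constant path is a levelwise
equivalence. The cosimplicial homotopy
\[
(t,\gamma)\mapsto\big(v\mapsto\gamma(uv),\ \gamma(u+(1-u)t_1),\dots,\gamma(u+(1-u)t_n)\big),
\qquad0\le u\le1,
\]
shows that $\phi$ followed by this inclusion is chain homotopic to the Eilenberg--Moore map.
Hence $\phi$ is a quasi-isomorphism.
\end{proof}

\subsection{Extension to the framed operad}

\begin{theo}\label{main}
There are an inclusion of DG-operads $\cG_\infty\subset\cG^f_\infty$ over $\Z$ and a
quasi-isomorphism $\cG^f_\infty\to S_*\cM^f$, restricting to a quasi-isomorphism
$\cG_\infty\to S_*\cM$, such that for every commutative ring $R$ and every $2$-reduced
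simplicial set $X$:
\begin{enumerate}
\item the homotopy G-algebra structure of $\Omega^2C_*(X;R)$ extends to a
$\cG^f_\infty$-algebra structure, natural in $X$;
\item there is a natural $\infty$-quasi-isomorphism of $\cG^f_\infty$-algebras
$\Omega^2C_*(X;R)\ito S_*(\Omega|GX|;R)$.
\end{enumerate}
\end{theo}
\begin{proof}
We first construct the operad. Put $\cC=\Barc\cG$ and view $\rho$ as a twisting morphism
$\ov\cC\to\cQ^f$. The operad $\cQ^f$ is admissible for the augmentation given by
$S_*\cM^f(1)\to\Z$. Let $\mathcal{K}$ be the mapping cone of the identity of
$s^{-1}\ov\cC$, and let $\iota:\ov\cC\to\mathcal{K}$ be the inclusion, a chain map of degree
$-1$. Give $\mathcal{K}$ the zero compositions, and let $\cP$ be the augmented operad with
\[
\ov\cP=\ov{\cQ^f}\times\mathcal{K}.
\]
It is admissible, and the projection $\cP\to\cQ^f$ is a quasi-isomorphism. The pair
$(\rho,\iota)$ is a twisting morphism, so it defines a morphism of cooperads
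$\cC\to\cC'=\Barc\cP$. This morphism is split injective on graded $\Sy$-modules, because
$\iota$ is. We set $\cG^f_\infty=\Cob\cC'$. The composite $\cG^f_\infty\to\cP\to\cQ^f$ is a
quasi-isomorphism, and its restriction to $\cG_\infty=\Cob\cC$ is $\rho$.

Next we work in $\Fun$. Put $Y(X)=S_*(\Omega|GX|)$ and $Z(X)=T((S_*|GX|)^{\ot\bullet})$. The
group $GX$ is $1$-reduced, so $|GX|$ is simply connected. Propositions \ref{zigzag} and
\ref{eval} give $\infty$-quasi-isomorphisms of $\cG_\infty$-algebras $A\to Z$ and $Y\ito Z$.
By Lemmas \ref{proj} and \ref{lift} there is an $\infty$-quasi-isomorphism $F:A\ito Y$. The
$\cG_\infty$-structure of $Y$ is the restriction of a $\cG^f_\infty$-structure, since
$\cM^f$ acts on $\Omega|GX|$. By Lemmas \ref{proj} and \ref{extend}, the structure of $A$
and the $\infty$-morphism $F$ extend to $\cG^f_\infty$.

This proves the theorem over $\Z$ for finite $X$. A general $X$ is the filtered union of its
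finite simplicial subsets. The functors $A^{\ot k}$ and $Y$ commute with this union, the
second by compactness of $\Delta^n\times S^1$. So the structure and $F$ extend uniquely to
all $X$. Finally, the linear part of $F$ is a quasi-isomorphism of bounded below complexes
of free abelian groups. It is thus a homotopy equivalence, and we may tensor everything
with $R$.
\end{proof}

\section{Applications}

\subsection{The BV-operator on $\Omega^2C_*(X;R)$}

\begin{cor}\label{operator}
For every $R$ and every $2$-reduced $X$ there are natural operations $H$ and
$\Delta=\Delta_1,\Delta_2,\dots$ on $\Omega^2C_*(X;R)$, with $|\Delta_n|=2n-1$, which satisfy
\eqref{BV} and
\[
\partial\Delta_n+\sum_{i=1}^{n-1}\Delta_i\Delta_{n-i}=0\qquad(n\ge1).
\]
For a suitable orientation of the circle, $H_*(\Omega^2C_*(X;R))$ is naturally isomorphic to
Getzler's BV-algebra $H_*(\Omega^2|X|;R)$.
\end{cor}
\begin{proof}
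Let $\sigma\in S_1(S^1)\subset\cQ^f(1)$ be the fundamental $1$-simplex of the group of
rotations. It is a cycle. Moreover $\sigma\circ\sigma=0$, since the two terms of the shuffle
product cancel in a commutative group. So the linear tree $\sigma_n\in\Barc\cP$ with $n$
vertices labelled by $\sigma$ is a cycle of degree $2n$. Put $\Delta_n=\alpha(\sigma_n)$,
where $\alpha$ is the structure given by Theorem \ref{main}. The stated relation is
$r_\alpha(\sigma_n)=0$.

Let $c$ be the cactus $12$. The loop $\sigma\circ_1c$ in
$\cM^f(2)=\cM(2)\times S^1\times S^1$ moves the starting point once along $c$. It goes once
around $\cF(2)$ and once around each of the two circles. By the proof of Proposition
\ref{rho}, $\rho(\mu)$ is homologous to $c$ and $\rho(\lambda)$ generates $H_1\cM(2)$. This
gives Getzler's relation
\[
\sigma\circ_1\rho(\mu)-\rho(\mu)\circ_1\sigma-\rho(\mu)\circ_2\sigma=\pm\rho(\lambda)
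\quad\text{in }H_1\cM^f(2).
\]
Replacing $\sigma$ by $-\sigma$ if necessary, we may assume that the sign is $+$. Since
$\cG^f_\infty\to\cQ^f$ is a quasi-isomorphism, \eqref{BV} holds for some
$H\in\cG^f_\infty(2)$.

Let $f$ be the linear part of $F$, and $\delta$ the action of $\sigma$ on
$S_*(\Omega|GX|;R)$. By \eqref{errors},
\begin{equation}\label{rotation}
f\Delta-\delta f=\partial(F(\sigma_1)),\qquad\text{and moreover}\qquad\delta^2=0 .
\end{equation}
In the same way $f$ preserves the product and the bracket up to homotopy. So $H_*f$ is an
isomorphism of BV-algebras, and Theorem \ref{hep} identifies its target with
$H_*(\Omega^2|X|;R)$.
\end{proof}

\subsection{Homotopy BV-algebra structure with an operator of square zero}

The \emph{$2$-reduced singular complex} of a pointed space $U$ consists of the singular
simplices sending the $2$-skeleton to the base point. It has the weak homotopy type of $U$
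when $U$ is $2$-connected.

\begin{lem}\label{retract}
Let $p:\Omega^2C_*(X;R)\to V$ and $i:V\to\Omega^2C_*(X;R)$ be chain maps with $pi=1$ and
$ip\simeq1$. Let $\delta$ be a chain map of degree $1$ on $V$ with $\delta^2=0$ and
$p\Delta\simeq\delta p$. Then $\Delta'=i\delta p$ is chain homotopic to $\Delta$ and makes
$\Omega^2C_*(X;R)$ a homotopy BV-algebra.
\end{lem}
\begin{proof}
We have $\Delta'^2=i\delta^2p=0$ and $\Delta'\simeq ip\Delta\simeq\Delta$. If
$\Delta'-\Delta=\partial h$, then $\Delta'$ satisfies \eqref{BV} with $H$ replaced by
$H-h\mu+\mu(h\ot1)+\mu(1\ot h)$.
\end{proof}

\begin{theo}\label{strict}
Let $X$ be a $2$-reduced simplicial set and $R$ a commutative ring. Assume that
\begin{enumerate}
\item $H_*(\Omega^2|X|;R)$ is projective over $R$, which holds whenever $R$ contains a
field; or that
\item $X$ is the $2$-reduced singular complex of a $2$-connected pointed space.
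\end{enumerate}
Then $\Omega^2C_*(X;R)$, formed with Baues' coproduct, is a homotopy BV-algebra whose
operator is chain homotopic to $\Delta$.
\end{theo}
\begin{proof}
In the first case, a bounded below complex of projective modules with projective homology is
the sum of its homology $V$ and a contractible complex. Apply Lemma \ref{retract} with the
operator $\delta$ induced by $\Delta$ on $V$. If $R$ contains a field $\Bbbk$, the homology
is $H_*(\Omega^2|X|;\Bbbk)\ot_\Bbbk R$, which is free.

In the second case it suffices to take $R=\Z$ and $X\neq*$. Let $U$ be the space and
$\kappa$ the cardinality of the set of all simplices of $X$. Write $A(X)=\Z\oplus\ov A$,
with $\ov A$ in degrees $\ge1$. Naturality for $*\to X$ gives $\Delta(1)=0$, so we may work
on $\ov A$. By a \emph{disc in degree $n$} we mean the complex $\Z\xrightarrow{1}\Z$ in
degrees $n+1$ and $n$.

\emph{Step 1: $\ov A=A'\oplus D$, where $D$ is a sum of $\kappa$ discs in each degree
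$n\ge1$.} For $n\ge3$ let $N_n$ be the set of non-constant maps
$(\Delta^n,\partial\Delta^n)\to(U,*)$ which are null-homotopic relative to the boundary.
Fix continuous surjections $u:(\Delta^n,\partial\Delta^n)\to([0,1],0)$ and
$w_l:([0,1],0)\to(\Delta^l,v_0)$, where $v_0$ is a vertex. Then $x\mapsto xw_lu$ injects the
non-constant simplices of $X_l$ into $N_n$, for every $l$. The set $N_n$ is infinite,
because a non-constant path has infinitely many distinct reparametrizations. So $N_n$ has
cardinality $\kappa$.

Each $z\in N_n$ is the face $d_0$ of a simplex $\hat z\in X_{n+1}$ whose other faces are
constant. The simplices $z$ and $\hat z$ are non-degenerate and $d\hat z=z$. Together they
span a contractible subcomplex of $C_*(X)$ which is a summand in each degree, hence a
summand as a complex. The complex $s^{-2}\ov C_*(X)$ is a quotient of $\ov A$. So $\ov A$
surjects onto a complex $D$ as above, and this surjection splits because discs are
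projective objects.

\emph{Step 2: a square-zero model of cardinality at most $\kappa$.} Let
$\ov Y\subset S_*(\Omega|GX|)$ consist of the $1$-cycles and of all chains of degree $\ge2$.
It is stable under the operator $\delta$ of \eqref{rotation}. The map $f:\ov A\to\ov Y$ is a
quasi-isomorphism of bounded below free complexes. Choose a homotopy inverse $g$ and a map
$h$ with $1-fg=\partial h$. Let $V\subset\ov Y$ be the smallest graded subgroup which
contains $f(\ov A)$ and $F(\sigma_1)(\ov A)$ and is stable under $d$, $h$ and $\delta$. Its
cardinality is at most $\kappa$. The map $f:\ov A\to V$ is still a homotopy equivalence, and
$f\Delta\simeq\delta f$ as maps to $V$.

\emph{Step 3: the retraction.} By Steps 1 and 2 there is a chain map $\pi:D\to V$ which is
onto in degrees $\ge2$. Let $p:\ov A\to V$ be $f$ on $A'$ and $\pi$ on $D$. Then
$p\simeq f$, since $D$ is contractible. The map $p$ is also onto in degree $1$: its image
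contains $dV_2$ and surjects onto $H_1V=V_1/dV_2$. Its kernel is an acyclic, bounded below,
free complex, hence contractible, and $V$ is free. So $p$ has a chain section $i$ with
$ip\simeq1$, and Lemma \ref{retract} applies.
\end{proof}

\subsection{An obstruction over $\Z$}

Let $P$ be the simplicial projective plane, with one vertex, one non-degenerate edge and one
non-degenerate triangle. Let $X=\Sigma^3P$ be its triple simplicial suspension. Besides the
base point, $X$ has two non-degenerate simplices, of dimensions $4$ and $5$.

\begin{prop}\label{moore}
For $X=\Sigma^3P$, the operator of any homotopy BV-algebra structure on the homotopy
G-algebra $\Omega^2C_*(X;\Z)$ vanishes on $H_3(-;\Ft)$. Getzler's operator does not vanish
on $H_3(\Omega^2|X|;\Ft)$.
\end{prop}
\begin{proof}
The bialgebra $\Omega C_*(X)$ is the tensor algebra on generators $v,w$ of degrees $3,4$
with $dw=2v$. Both are primitive for degree reasons. The complex $A(X)$ has the following
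bases in low degrees:
\[
\begin{array}{c|c|c|c|c}
2&3&4&5&6\\ \hline
[v]&[w]&[v|v]&[v^2],\ [v|w],\ [w|v]&[vw],\ [wv],\ [w|w],\ [v|v|v]
\end{array}
\]
Put $z=[w|v]-[v|w]$. The differential satisfies $d[w]=-2[v]$, $d[v^2]=0$, $d[v|v|v]=0$ and
\[
d[vw]=z+2[v^2],\qquad d[wv]=z-2[v^2],\qquad d[w|w]=2z .
\]
So the class of $[v^2]$ has order $4$, and that of $\lambda([v],[v])=\pm2[v^2]$ has order
$2$.

Let $\Delta'$ be the operator of a homotopy BV-algebra structure. There is no non-zero cycle
of degree $3$, so $\Delta'[v]=0$. By \eqref{BV}, $\Delta'[v|v]$ is homologous to
$\lambda([v],[v])$. Write $\Delta'[w]=k[v|v]$. Then $0=\Delta'^2[w]$ is homologous to
$k\lambda([v],[v])$, so $k$ is even. This proves the first statement.

For the second we use the relation between the rotation and the Hopf map, which Gaudens and
Menichi \cite{GM} exploit for spherical classes. Coefficients are now in $\Ft$. Write $P$
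also for the realization, and put $N=S^1\wedge P$, so that $|X|=S^2\wedge N$. Let
$j:N\to\Omega^2|X|$ be the adjoint of the identity. Rotating $j$ gives a map
$a:S^1_+\wedge N\to\Omega^2|X|$. Let $b:S^2\to S^1_+\wedge S^1\simeq S^1\vee S^2$ be the
inclusion, and put
\[
g=a\circ(b\wedge1_P):L=S^2\wedge P\longrightarrow\Omega^2|X| .
\]
If $[N]$ and $[L]$ denote the top classes, then $g_*[L]$ is the value of Getzler's operator
on $j_*[N]\in H_3(\Omega^2|X|)$. We must show that $g_*[L]\ne0$.

The adjoint $\hat g:\Sigma^2L\to|X|$ is $\eta\wedge1_P$. Here $\eta:S^4\to S^3$ is the image
of the loop of rotations under the $J$-homomorphism, that is, the suspended Hopf map. The
mapping cone of $\hat g$ is therefore $C_{\hat g}\simeq\Sigma\mathbb{C}P^2\wedge P$. By the
Cartan formula, the generator $x\in H^4(C_{\hat g})$ has $Sq^3x\neq0$. So $Sq^3x$ is the
coboundary of the generator $t\in H^6(\Sigma^2L)$.

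The evaluation $\Sigma^2\Omega^2|X|\to|X|$ induces a map $\Sigma^2C_g\to C_{\hat g}$ which is
compatible with the two coboundary maps. The operation $Sq^3$ vanishes on
$H^4(\Sigma^2C_g)\cong H^2(C_g)$ by instability. So the coboundary of $t$ in
$H^7(\Sigma^2C_g)$ is zero, and $t$ lies in the image of $(\Sigma^2g)^*$. Thus $g^*$ is
non-zero on $H^4$, and $g_*[L]\neq0$.
\end{proof}

For this $X$, then, the operator $\Delta$ of Corollary \ref{operator} is not chain homotopic
to any operator of square zero. Since $X$ is a double suspension, it does carry the
Connes--Moscovici operator of \cite{Q1}. The proposition shows that this operator differs
modulo $2$ from Getzler's operator for the trivial circle action on $|X|$.

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We prove Lemmas \ref{extend} and \ref{lift} by induction on the degree in the cooperad. Let
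$\beta$ be an algebra structure, and let $\alpha$ and $F$ be arbitrary families. Put
$\Theta=D_\beta\hat F-\hat FD_\alpha$. Since $D_\beta^2=0$,
\[
D_\alpha D_\alpha^2=D_\alpha^2D_\alpha,\qquad
D_\beta\Theta+\Theta D_\alpha=-\hat FD_\alpha^2 .
\]
Suppose that $r_\alpha$ and $r_F$ vanish in degrees $<n$, and let $c$ have degree $n$ and
arity $k$. The coderivations $D_\alpha^2$ and $\Theta$ then send $c\ot V^{\ot k}$ into the
cogenerators, where they are given by $r_\alpha(c)$ and $r_F(c)$. The two identities become
\begin{equation}\label{bianchi}
\partial(r_\alpha(c))=0,\qquad\partial(r_F(c))=-f\,r_\alpha(c).
\end{equation}
All choices below can be made equivariantly, because they are made on projective
$\Z[\Sy_k]$-modules.

\begin{proof}[Proof of Lemma \ref{extend}]
Assume that $\alpha$ and $F$ are defined, and satisfy their equations, on $\cC$ and on the
elements of $\cC'$ of degree $<n$. For $n=1$ this is the hypothesis. Choose an equivariant
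complement of $\cC(k)_n$ in $\cC'(k)_n$, and set $\alpha$ and $F$ provisionally equal to zero
on it. Consider the complex of pairs
\[
(a,b)\in\Hom(V^{\ot k},V)\times\Hom(V^{\ot k},W),\quad|b|=|a|+1,\qquad
d(a,b)=(\partial a,\ fa-\partial b).
\]
It is a shifted mapping cone of $f_*$, so it is acyclic. For $c$ in the complement,
$(r_\alpha(c),-r_F(c))$ is a cycle of this complex by \eqref{bianchi}. By \eqref{errors},
adding $(a,b)$ to $(\alpha(c),F(c))$ adds $d(a,b)$ to this cycle. We can therefore make it
zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lift}]
We first make the linear part $K(1)$ surjective. Let $\pi:P\to Z$ be a surjection in $\Fun$
with $P$ contractible, for instance the desuspended cone on $Z$. Put $Y'=Y\oplus P$, with
inclusion $i:Y\to Y'$ and projection $p:Y'\to Y$. If $\beta$ is the structure of $Y$, give
$Y'$ the structure $c\mapsto i\beta(c)p^{\ot k}$. Then $i$ and $p$ are strict morphisms.

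We construct $K':Y'\ito Z$ with $K'i=K$ and linear part $g=(K(1),\pi)$. In degree $n\geq1$,
set provisionally $K'(c)=K(c)p^{\ot k}$. The error $r_{K'}(c)$ is a cycle by
\eqref{bianchi}, and it vanishes on $Y^{\ot k}$. So it is a cycle of the contractible complex
$\Hom(Y'^{\ot k}/Y^{\ot k},Z)$. We remove it by adding an element of this complex to $K'(c)$.

The map $g$ is a surjective quasi-isomorphism. We now construct $F':V\ito Y'$ with $K'F'=J$,
starting in degree $n=0$. For $c$ of degree $n$, the value $(K'F')(c)$ is $gF'(c)$ plus terms
involving $F'$ in degrees $<n$. Since $\Hom(V^{\ot k},-)$ preserves surjections, we can
choose $F'(c)$ so that $(K'F')(c)=J(c)$. The error $r_{F'}(c)$ is a cycle by
\eqref{bianchi}, and $g\,r_{F'}(c)=r_J(c)=0$. So it is a cycle of the acyclic complex
$\Hom(V^{\ot k},\ker g)$. We remove it by adding an element of this complex to $F'(c)$, which
does not change $(K'F')(c)$.

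As $gF'(1)=J(1)$, the map $F'(1)$ is a quasi-isomorphism. Hence $pF':V\ito Y$ is an
$\infty$-quasi-isomorphism.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Adams} J.~F. Adams, On the cobar construction, \emph{Proc. Nat. Acad. Sci. USA} 42
(1956), 409--412.
\bibitem{BB} M.~Batanin and C.~Berger, The lattice path operad and Hochschild cochains,
\emph{Contemp. Math.} 504 (2009); arXiv:0902.0556.
\bibitem{Baues81} H.-J. Baues, The double bar and cobar constructions, \emph{Compositio
Math.} 43 (1981), 331--341.
\bibitem{Baues98} H.-J. Baues, The cobar construction as a Hopf algebra, \emph{Invent. Math.}
132 (1998), 467--489.
\bibitem{BF} C.~Berger and B.~Fresse, Combinatorial operad actions on cochains, \emph{Math.
Proc. Cambridge Philos. Soc.} 137 (2004), 135--174.
\bibitem{CW} R.~Campos and T.~Willwacher, Operadic torsors, arXiv:1412.3614.
\bibitem{Cohen} F.~Cohen, The homology of $\mathcal{C}_{n+1}$-spaces, $n\ge0$, in \emph{The
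homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.
\bibitem{EM} S.~Eilenberg and J.~C. Moore, Homology and fibrations I, \emph{Comment. Math.
Helv.} 40 (1966), 199--236.
\bibitem{Franz} M.~Franz, Szczarba's twisting cochain is comultiplicative, arXiv:2008.08943.
\bibitem{Fresse} B.~Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math.
1967, Springer, 2009.
\bibitem{GTV} I.~G\'alvez-Carrillo, A.~Tonks and B.~Vallette, Homotopy Batalin--Vilkovisky
algebras, \emph{J. Noncommut. Geom.} 6 (2012), 539--602.
\bibitem{GM} G.~Gaudens and L.~Menichi, Batalin--Vilkovisky algebras and the
$J$-homomorphism, arXiv:0707.3103.
\bibitem{GS} M.~Gerstenhaber and S.~D. Schack, Algebras, bialgebras, quantum groups, and
algebraic deformations, \emph{Contemp. Math.} 134 (1992), 51--92.
\bibitem{GV} M.~Gerstenhaber and A.~Voronov, Homotopy G-algebras and moduli space operad,
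\emph{Internat. Math. Res. Notices} (1995), 141--153.
\bibitem{Getzler} E.~Getzler, Batalin--Vilkovisky algebras and two-dimensional topological
field theories, \emph{Comm. Math. Phys.} 159 (1994), 265--285.
\bibitem{Hep} R.~Hepworth, Groups, cacti and framed little discs, \emph{Trans. Amer. Math.
Soc.} 365 (2013); arXiv:1009.3260.
\bibitem{Kad} T.~Kadeishvili, On the cobar construction of a bialgebra, \emph{Homology
Homotopy Appl.} 7 (2005), 109--122.
\bibitem{LV} J.-L. Loday and B.~Vallette, \emph{Algebraic operads}, Springer, 2012.
\bibitem{Lurie} J.~Lurie, \emph{Higher algebra}, 2017.
\bibitem{MS02} J.~McClure and J.~Smith, A solution of Deligne's Hochschild cohomology
conjecture, \emph{Contemp. Math.} 293 (2002), 153--193.
\bibitem{MS03} J.~McClure and J.~Smith, Multivariable cochain operations and little
$n$-cubes, \emph{J. Amer. Math. Soc.} 16 (2003), 681--704.
\bibitem{MS04} J.~McClure and J.~Smith, Cosimplicial objects and little $n$-cubes I,
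\emph{Amer. J. Math.} 126 (2004), 1109--1153.
\bibitem{MMR} A.~Medina-Mardones and M.~Rivera, Adams' cobar construction as a monoidal
$E_\infty$-coalgebra model of the based loop space, arXiv:2108.02790.
\bibitem{Men04} L.~Menichi, Batalin--Vilkovisky algebras and cyclic cohomology of Hopf
algebras, \emph{K-Theory} 32 (2004), 231--251.
\bibitem{Men11} L.~Menichi, Connes--Moscovici characteristic map is a Lie algebra morphism,
arXiv:1002.1771.
\bibitem{Q1} A.~Quesney, Homotopy BV-algebra structure on the double cobar construction,
arXiv:1305.3150.
\bibitem{Q2} A.~Quesney, On the homology of the double cobar construction of a double
suspension, arXiv:1406.5491.
\bibitem{Sakai} K.~Sakai, Poisson structures on the homology of the space of knots,
\emph{Geom. Topol. Monogr.} 13 (2008).
\bibitem{Sal06} P.~Salvatore, Knots, operads, and double loop spaces, \emph{Int. Math. Res.
Not.} (2006).
\bibitem{Sal09} P.~Salvatore, The topological cyclic Deligne conjecture, \emph{Algebr. Geom.
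Topol.} 9 (2009), 237--264; arXiv:0806.3904.
\end{thebibliography}

\end{document}
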